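# Optimal Approximation for Weighted Fair Allocation of Mixed Goods with Binary Valuations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kawase, Nishimura and Sumita showed that optimal fair allocation with binary valuations becomes NP-hard when divisible and indivisible goods are present together. We study how well it can be approximated, allowing agents to have different entitlements. Our main result is that the approximation threshold of the weighted egalitarian welfare is exactly 1/2, where the matching hardness assumes the Almost-Exponential Time Hypothesis. The algorithm is a special case of a general theorem on the sum of an M-convex set and an integral base-polyhedron. For any separable, nondecreasing, piecewise-linear concave objective, it finds a solution that reaches the optimal value once its continuous part is doubled. For equal entitlements, we also prove that neither the egalitarian nor the Nash welfare admits an approximation scheme unless P = NP.

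## 1 Introduction

Let $N=[n]$ be a set of agents, $M$ a set of indivisible goods, and $C$ a set of homogeneous divisible goods. Each agent values each whole good at 0 or 1, and utilities are additive. Agent $i$ also has a positive integer *entitlement* $w_i$. The *weighted egalitarian welfare* of an allocation with utility vector $z$ is $\min_i z_i/w_i$.

If all goods are of one kind, this welfare can be maximized in polynomial time by network flows. Kawase, Nishimura and Sumita [9] proved that the mixed case is NP-hard, even with equal entitlements. They also proved a proximity theorem: for a symmetric strictly convex objective, each optimal utility lies between the floor and the ceiling of the corresponding optimal utility when every good is divisible. This makes an integral optimum a good additive approximation. It gives no multiplicative guarantee.

**Example 1.1.** Suppose that $k^2$ agents with entitlement 1 desire each of $k\ge2$ indivisible goods and one divisible good. The optimal egalitarian welfare is $1/(k^2-k)$. If no good may be split, the optimum is 0. If every good may be split, it is $(k+1)/k^2$, which is too large by a factor of $k-1/k$.

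Thus neither the discrete nor the continuous problem approximates the mixed one. We determine the best possible ratio.

### 1.1 Our contribution

Write a utility vector as $x+y$, where $x$ comes from the indivisible goods and $y$ from the divisible ones. Then $x$ ranges over an M-convex set $\ddot{\mathbf B}_M$ and $y$ over an integral base-polyhedron $\bar{\mathbf B}_C$. Our algorithms use only this structure.

**Theorem 1.2.** *For each $i\in N$, let $f_i$ be the minimum of finitely many given rational affine functions with nonnegative slopes. In polynomial time, one can find $x\in\ddot{\mathbf B}_M$ and $y\in\bar{\mathbf B}_C$ such that*
$$\sum_{i\in N} f_i(x_i+2y_i)\ \ge\ \max_{x^*\in\ddot{\mathbf B}_M,\ y^*\in\bar{\mathbf B}_C}\ \sum_{i\in N} f_i(x^*_i+y^*_i).$$

The objective need not be symmetric, and the loss falls only on the divisible goods. For example, realizing a prescribed utility vector $d$ is NP-hard [9]. By taking $f_i(z)=\min\{z,d_i\}$, we either certify that $d$ is not realizable or obtain an allocation with $x+2y\ge d$.

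The factor 2 is optimal under the *Almost-Exponential Time Hypothesis* (Almost-ETH). This hypothesis states that, for every $\delta>0$, 3-SAT on $n$ variables cannot be solved in time $2^{O(n^{1-\delta})}$.

**Theorem 1.3.** *The weighted egalitarian welfare has a polynomial-time $1/2$-approximation algorithm. Let $\varepsilon>0$ be fixed. Even for binary additive valuations, there is no polynomial-time $(1/2+\varepsilon)$-approximation algorithm under Almost-ETH, and no polynomial-time $(2/3+\varepsilon)$-approximation algorithm unless P = NP.*

For the lower bounds, we show that the mixture of the two tractable problems contains makespan minimization on unrelated machines. We then apply the hardness theorems of [1] and [11].

Finally, we strengthen the NP-hardness results of [9] for two welfare functions to inapproximability. The Nash welfare is the geometric mean of the utilities.

**Theorem 1.4.** *With equal entitlements, it is NP-hard to approximate the egalitarian welfare within any ratio above $9/10$. It is also NP-hard to approximate the Nash welfare within some constant ratio below 1.*

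The threshold is settled here only for general entitlements. For equal entitlements, our results place it between $1/2$ and $9/10$, and we have not closed this gap.

### 1.2 Related work

For a single base-polyhedron, weighted fair vectors were characterized by Fujishige [6]. Frank and Murota [5] developed the symmetric theory on M-convex sets. The hybrid problem was studied in [9], which gives an exact algorithm when all divisible goods are identical.

The closest approximation result known to us is by Davies, Rothvoss and Zhang [4]. They choose a base of a matroid and distribute resources of arbitrary sizes among its members, losing a factor of about 3 when the resources are small. Their members have a common demand. We allow arbitrary demands and several indivisible goods per agent, but we need the base-polyhedron to be integral. Bamas et al. [2] study further matroid versions of max-min allocation and scheduling.

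Our rounding procedure adapts the *iterative refinement* of Linhares, Olver, Swamy and Zenklusen [12]. Its rule for discarding a constraint comes from the iterative proof [10] of the theorem of Shmoys and Tardos [14] on generalized assignment. We apply these ideas to a polymatroid constraint with real coefficients and a real offset. The device of letting $k$ agents compete for $k-1$ goods, used in our reductions, is standard in max-min allocation; see [3, 2].

### 1.3 Organization

Section 2 fixes notation. Section 3 proves the rounding theorem, and Section 4 derives the algorithms from it. Sections 5 and 6 prove hardness for general and equal entitlements, respectively.

## 2 Preliminaries

For a vector $x$, write $x(X)=\sum_{i\in X}x_i$. A *rank function* is a nondecreasing submodular function $\rho\colon2^N\to\mathbb Z_+$ with $\rho(\emptyset)=0$. It defines
$$\mathbf P(\rho)=\{y\in\mathbb R_+^N: y(X)\le\rho(X)\ \ (\forall X\subseteq N)\},\qquad \mathbf B(\rho)=\{y\in\mathbf P(\rho):y(N)=\rho(N)\}.$$
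A set $X$ is *tight* for $y$ if $y(X)=\rho(X)$.

We fix rank functions $\rho_M$ and $\rho_C$, given by value oracles, and put
$$\ddot{\mathbf B}_M=\mathbf B(\rho_M)\cap\mathbb Z^N,\qquad \bar{\mathbf B}_C=\mathbf B(\rho_C),\qquad m=\rho_M(N),\qquad r=\rho_C(N).$$
Running times are polynomial in $n$, $m$, $r$ and the encoding length of the numerical data.

For binary additive valuations, $\rho_M(X)$ and $\rho_C(X)$ count the indivisible and divisible goods desired by some agent in $X$. Given $x$ and $y$ separately, two maximum flow computations recover an allocation. As observed in [9], the same polyhedral description covers matroid rank valuations on $M$ and their concave closures on $C$.

We use the following standard facts [7, 8].

**Proposition 2.1.** *Let $\rho$ be a rank function.*

1. *For every $y\in\mathbf P(\rho)$, one can compute $y'\in\mathbf B(\rho)$ with $y'\ge y$ in polynomial time.*
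2. *The intersection of $\mathbf B(\rho)$ with a box with integer bounds has only integral vertices.*
3. *The tight sets for a vector in $\mathbf P(\rho)$ are closed under union and intersection.*

Submodular function minimization separates over $\mathbf P(\rho)$ and finds a nonempty proper tight set if one exists. Hence the ellipsoid method finds optimal vertices of all linear programs below in polynomial time [8].

## 3 Rounding under a Polymatroid Constraint

In our application, an agent whose number of indivisible goods is rounded down needs up to one additional unit of divisible goods. The next theorem bounds the total additional demand of every set of agents.

**Theorem 3.1.** *Let $\bar x\in\mathbf B(\rho_M)$, $u\in\mathbb R_+^N$, $p\in[0,1]^N$ and $c\in\mathbb R^N$ be rational. Put $b=\lceil\bar x\rceil$ and*
$$\ell_i(x)=u_i+p_i(b_i-x_i)\qquad(i\in N).$$
*If $\ell(\bar x)\in\mathbf P(\rho_C)$, then one can find in polynomial time a vector $x\in\ddot{\mathbf B}_M$ such that*
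$$\lfloor\bar x\rfloor\le x\le b,\qquad c^\top x\ge c^\top\bar x,\qquad \ell(x)\in2\,\mathbf P(\rho_C).$$

The algorithm maintains a vector $x$ and a partition of $N$ into *blocks*. Each block $D$ has a rank function $\rho_D$ on $2^D$ and is either *open* or *closed*. We write $\sigma_i=x_i-\lfloor x_i\rfloor$ for the fractional parts of the current vector.

**Algorithm 1.** Start with $x=\bar x$ and one open block $N$ with $\rho_N=\rho_C$. Repeat the following steps.

1. Replace $x$ by an optimal vertex of the program that maximizes $c^\top x'$ subject to
$$x'\in\mathbf B(\rho_M),\qquad\lfloor x\rfloor\le x'\le\lceil x\rceil,\qquad \ell(x')(X)\le\rho_D(X)\quad(D\text{ open},\ X\subseteq D).$$
2. If no block is open, return $x$.
3. Suppose that some open block $D$ has a set $\emptyset\ne X\subsetneq D$ with $\ell(x)(X)=\rho_D(X)$. Then split $D$ into the open blocks $X$ and $D\setminus X$, with
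$$\rho_X(Y)=\rho_D(Y),\qquad\rho_{D\setminus X}(Y)=\rho_D(X\cup Y)-\rho_D(X).$$
4. If step 3 does not apply, close an open block $D$ with $\sigma(D)\le1$.

A coordinate of $x$ that becomes integral never changes again. We first check that splitting is harmless.

**Lemma 3.2.** *The current vector is feasible at the start of every execution of step 1. Moreover, at all times,*
$$\sum_D\rho_D(Y\cap D)\le\rho_C(Y)\qquad(Y\subseteq N),\tag{1}$$
*where the sum is over all blocks.*

*Proof.* Both statements hold initially, and closing a block preserves them. Consider a split of $D$ at $X$. The two new functions are rank functions, and the constraints within $X$ are unchanged. For $Y\subseteq D\setminus X$, tightness of $X$ gives
$$\ell(x)(Y)=\ell(x)(X\cup Y)-\rho_D(X)\le\rho_{D\setminus X}(Y).$$
Thus $x$ remains feasible. For $Y\subseteq D$, submodularity gives
$$\rho_D(Y\cap X)+\rho_D(Y\cup X)-\rho_D(X)\le\rho_D(Y),$$
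so the left-hand side of (1) does not increase. ∎

**Lemma 3.3.** *Whenever step 4 is reached, some open block $D$ satisfies $\sigma(D)\le1$.*

*Proof.* Suppose not. Let $q\ge1$ be the number of open blocks and $F$ the set of fractional coordinates of $x$. Then
$$q<\sigma(F).\tag{2}$$

Call two agents equivalent if every tight set of $x$ in $\mathbf B(\rho_M)$ contains both or neither. Every tight set is a union of equivalence classes. Let $T_i$ be the intersection of the tight sets containing $i$, and let $U_i$ be the union of the tight sets avoiding $i$. The class of $i$ is $T_i\setminus(T_i\cap U_i)$. By Proposition 2.1(3), this is the difference of two nested tight sets. Hence $x(K)$ is an integer for every class $K$.

Consequently, if $K$ meets $F$, then $\sum_{i\in K\cap F}(1-\sigma_i)$ is a positive integer. So at most $|F|-\sigma(F)$ classes meet $F$.

Consider the following homogeneous equations in a vector $d$ supported on $F$:
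$$d(K)=0\quad(K\text{ a class meeting }F),\qquad\sum_{i\in D}p_id_i=0\quad(D\text{ open}).$$
By (2), there are fewer than $|F|$ equations, so there is a solution $d\ne0$.

Moving along $d$ preserves every tight constraint of the program in step 1. For the rank constraints of $\mathbf B(\rho_M)$, this follows from the first group of equations. No box constraint is tight on $F$. Since step 3 did not apply, the only nonempty subset of an open block that can be tight is the block itself, which is covered by the second group.

Thus $x\pm\varepsilon d$ are feasible for small $\varepsilon>0$. This contradicts the choice of $x$ as a vertex. ∎

*Proof of Theorem 3.1.* There are at most $n-1$ splits and $n$ closings, so the algorithm stops within $2n$ rounds. Every $\rho_D$ has the form $Y\mapsto\rho_C(Y\cup Z)-\rho_C(Z)$ for some $Z$. Each program depends on earlier vertices only through integer bounds and the blocks. Hence the running time is polynomial.

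By Lemma 3.2, $c^\top x$ never decreases. The last program has no open block, so the returned vector $\hat x$ is integral by Proposition 2.1(2).

Fix a final block $D$. Let $x$ and $\sigma$ be the current vectors when $D$ was closed, and put $e_i=p_i\sigma_i$ for $i\in D$. Since $\hat x\ge\lfloor x\rfloor$, we have $\ell_i(\hat x)\le\ell_i(x)+e_i$.

We claim that $e(X)\le\rho_D(X)$ for every $X\subseteq D$. If $e(X)>0$, then some $i\in X$ has $p_i>0$ and fractional $x_i$. Therefore
$$\rho_D(X)\ge\rho_D(\{i\})\ge\ell_i(x)\ge p_i(b_i-x_i)>0.$$
Since $\rho_D$ is integer-valued, $\rho_D(X)\ge1\ge\sigma(D)\ge e(X)$. This proves the claim.

It follows that $\ell(\hat x)(X)\le2\rho_D(X)$ for all $X\subseteq D$. Summing over the blocks and applying (1) gives $\ell(\hat x)\in2\mathbf P(\rho_C)$. ∎

## 4 Approximation Algorithms

### 4.1 A relaxation by individual lotteries

The continuous relaxation fails in Example 1.1 because it treats a small chance of an indivisible good as a sure fraction of it. We instead give each agent her own lottery over integer numbers of indivisible goods, and impose the supply constraints in expectation.

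Let $k$ range over $\{0,\dots,m\}$. The variable $\lambda_{ik}$ is the probability that agent $i$ has utility $k$ from indivisible goods. In that event, her utility from divisible goods is $\eta_{ik}/\lambda_{ik}$. The program is
$$
\begin{aligned}
\text{maximize}\quad&\sum_{i,k}\theta_{ik}\\
\text{subject to}\quad&\sum_k\lambda_{ik}=1,\qquad\lambda_{ik}\ge0,\qquad0\le\eta_{ik}\le r\lambda_{ik},\\
&\theta_{ik}\le\alpha\eta_{ik}+(\alpha k+\beta)\lambda_{ik}\quad\text{for each affine piece }\alpha z+\beta\text{ of }f_i,\\
&\bar x:=\Big(\sum_k k\lambda_{ik}\Big)_{i\in N}\in\mathbf B(\rho_M),\qquad\bar y:=\Big(\sum_k\eta_{ik}\Big)_{i\in N}\in\mathbf P(\rho_C).
\end{aligned}\tag{3}
$$
Any $x^*\in\ddot{\mathbf B}_M$ and $y^*\in\bar{\mathbf B}_C$ give a feasible solution of value $\sum_if_i(x_i^*+y_i^*)$, using lotteries with one outcome.

The next lemma replaces an arbitrary lottery by one with two outcomes whose divisible parts differ by at most 1. The replacement does not depend on the objective.

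**Lemma 4.1.** *Let $(K,Y)$ be a finitely supported random pair in $\mathbb Z\times\mathbb R_+$. Put $b=\lceil\mathbb EK\rceil$ and $\xi=b-\mathbb EK$. Define*
$$p=\begin{cases}0&\text{if }\xi=0,\\ \min\{1,\mathbb EY/\xi\}&\text{otherwise,}\end{cases}\qquad u=\mathbb EY-p\xi.$$
*Then $u\ge0$, and every concave $f\colon\mathbb R\to\mathbb R$ satisfies*
$$\mathbb Ef(K+Y)\le(1-\xi)f(b+u)+\xi f(b-1+u+p).$$

*Proof.* Nonnegativity of $u$ is immediate. If $\xi=0$ or $p=1$, the right-hand side equals $f(\mathbb EK+\mathbb EY)$, and Jensen's inequality applies.

Otherwise, $u=0$ and $p<1$. Put $z_0=b-1+p$. Let $s=(f(b)-f(z_0))/(1-p)$, and let $g$ be a supergradient of $f$ at $z_0$. Concavity gives $s\le g$, so $a=(1-p)s+pg$ satisfies $s\le a\le g$. Define the affine function
$$A(k,y)=f(z_0)+a(k-b+1)+g(y-p)=f(b)+a(k-b)+gy.$$

We claim that $f(k+y)\le A(k,y)$ for every integer $k$ and every $y\ge0$. If $k\le b-1$, then $a\le g$ gives
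$$f(k+y)\le f(z_0)+g(k-b+1)+g(y-p)\le A(k,y).$$
If $k\ge b$, then $s\le a$ and $s\le g$ give
$$f(k+y)\le f(b)+s(k-b)+sy\le A(k,y).$$

Finally, $(\mathbb EK,\mathbb EY)=(1-\xi)(b,0)+\xi(b-1,p)$, while $A(b,0)=f(b)$ and $A(b-1,p)=f(z_0)$. Taking expectations in the claim proves the lemma. ∎

*Proof of Theorem 1.2.* Solve (3), and let $V$ be its value. For each agent, define $(K_i,Y_i)$ to be $(k,\eta_{ik}/\lambda_{ik})$ with probability $\lambda_{ik}$. If $\lambda_{ik}=0$, then $\eta_{ik}=0$ and $\theta_{ik}\le0$. Hence $V\le\sum_i\mathbb Ef_i(K_i+Y_i)$.

Apply Lemma 4.1 to each agent to obtain $b_i,\xi_i,p_i,u_i$. Define $\ell$ as in Theorem 3.1. Then $\ell(\bar x)=\bar y\in\mathbf P(\rho_C)$. Put
$$c_i=f_i(b_i+u_i)-f_i(b_i-1+u_i+p_i),\qquad L(x)=\sum_i\big(f_i(b_i+u_i)-c_i(b_i-x_i)\big).$$
Lemma 4.1 gives $V\le L(\bar x)$.

Theorem 3.1 now yields $x\in\ddot{\mathbf B}_M$ with $L(x)\ge L(\bar x)$ and $\ell(x)/2\in\mathbf P(\rho_C)$. Since $x_i\in\{b_i-1,b_i\}$, we have $L(x)=\sum_if_i(x_i+\ell_i(x))$. Choose $y\in\bar{\mathbf B}_C$ with $y\ge\ell(x)/2$ by Proposition 2.1(1). As each $f_i$ is nondecreasing,
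$$\sum_if_i(x_i+2y_i)\ge L(x)\ge V,$$
and $V$ is at least the optimal value. ∎

### 4.2 Weighted egalitarian welfare

**Theorem 4.2** (first part of Theorem 1.3). *The weighted egalitarian welfare over $\ddot{\mathbf B}_M+\bar{\mathbf B}_C$ has a polynomial-time $1/2$-approximation algorithm.*

*Proof.* Let $W=w(N)$. For $x\in\ddot{\mathbf B}_M$, let $\operatorname{val}(x)$ be the largest welfare obtainable by choosing $y$. Welfare $t$ is obtainable exactly when the positive part of $tw-x$ lies in $\mathbf P(\rho_C)$. By monotonicity of $\rho_C$, this gives
$$\operatorname{val}(x)=\min_{\emptyset\ne X\subseteq N}\frac{x(X)+\rho_C(X)}{w(X)}.$$
Thus $\operatorname{val}(x)$ and the optimum $\mathrm{OPT}$ are fractions with denominators at most $W$.

For $t\ge0$, run the algorithm of Theorem 1.2 with $f_i(z)=\min\{z,tw_i\}$. Call $t$ *accepted* if the output satisfies $x+2y\ge tw$. Every $t\le\mathrm{OPT}$ is accepted, because the optimal value of the objective is then $tW$. The value $2(m+r)+1$ is not accepted.

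By bisection, find an accepted $t$ and a non-accepted $t'$ with $0<t'-t<1/W^2$. Then $\mathrm{OPT}<t'$. The output for $t$ satisfies $x+y\ge tw/2$, and so
$$2\operatorname{val}(x)\ge t>\mathrm{OPT}-1/W^2.$$
Distinct fractions with denominators at most $W$ differ by at least $1/W^2$. Hence $2\operatorname{val}(x)\ge\mathrm{OPT}$. A final linear program finds a vector $y$ attaining $\operatorname{val}(x)$. ∎

## 5 Hardness for General Entitlements

In scheduling on unrelated machines, job $j$ takes time $p_{cj}\in\mathbb Z_+\cup\{\infty\}$ on machine $c$. Each job must be assigned to one machine. The goal is to minimize the *makespan*, the largest total time on a machine.

**Theorem 5.1.** *Fix $\varepsilon>0$. Makespan minimization on unrelated machines has no polynomial-time $(3/2-\varepsilon)$-approximation algorithm unless P = NP* (Lenstra, Shmoys and Tardos [11]). *It has no deterministic polynomial-time $(2-\varepsilon)$-approximation algorithm under Almost-ETH* (Azar, Panigrahi and Vardi [1, Theorem 1]).

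The following reduction completes the proof of Theorem 1.3.

**Theorem 5.2.** *A polynomial-time $\alpha$-approximation algorithm for the weighted egalitarian welfare with binary additive valuations yields a polynomial-time $(1/\alpha)$-approximation algorithm for makespan minimization on unrelated machines.*

*Proof.* A job with time zero on some machine can be placed there and removed. So assume that all times are positive, and let $T$ be the optimal makespan. By trying all candidates and keeping the best schedule, we may assume that we know the largest time $\tau$ used in an optimal schedule. Note that $\tau\le T$.

Construct the following instance.

- For each pair $(c,j)$ with $p_{cj}\le\tau$, create an agent with entitlement $p_{cj}$.
- For each machine $c$ occurring in such a pair, create a divisible good desired exactly by the agents $(c,j)$.
- For each job $j$ with $k_j$ agents, create $k_j-1$ indivisible goods desired exactly by these agents.

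Consider the optimal schedule. If it assigns $j$ to $c$, give agent $(c,j)$ the fraction $p_{cj}/T$ of good $c$. Give one indivisible good to each other agent of $j$. These agents have utility at least 1 and entitlement at most $T$. Hence the optimal welfare is at least $1/T$.

Conversely, consider an allocation with welfare $t>0$. Every job $j$ has an agent $(c,j)$ who receives no desired indivisible good. Assign $j$ to that machine $c$. This agent holds at least $tp_{cj}$ of good $c$, and only one unit of that good exists. Thus every machine has total time at most $1/t$.

An $\alpha$-approximation has $t\ge\alpha/T$, so it gives makespan at most $T/\alpha$. ∎

In particular, the coefficient 2 in Theorem 1.2 cannot be replaced by a constant $\gamma\in[1,2)$ under Almost-ETH. The proof of Theorem 4.2, with a finer bisection, would otherwise give an approximation ratio above $1/2$.

## 6 Hardness for Equal Entitlements

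An instance of 3-dimensional matching (3DM) consists of disjoint sets $X,Y,Z$ of size $q$ and triples $\mathcal T\subseteq X\times Y\times Z$. We use the following gap version.

**Theorem 6.1** (Petrank [13]). *There is a constant $\gamma>0$ such that the following is NP-hard, even if each element lies in at most three triples: distinguish instances with a matching of size $q$ from instances in which every matching has size at most $(1-\gamma)q$.*

*Proof of Theorem 1.4.* We may assume that every element lies in some triple. Construct the following instance with unit entitlements.

- For each element of $X\cup Y$, create a divisible good and an *element agent* who desires only that good.
- For each triple, create a *triple agent* who desires the divisible goods of its two elements in $X\cup Y$.
- For each element of $Z$ lying in $k$ triples, create $k-1$ indivisible goods desired exactly by those $k$ triple agents.

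There are $n=2q+|\mathcal T|\le5q$ agents and $|\mathcal T|-q$ indivisible goods.

Suppose that a perfect matching exists. Give each matched triple agent $1/3$ of each of its two divisible goods, and give each element agent the remaining $2/3$ of its good. Every other agent receives one indivisible good. Then $3q$ agents have utility $2/3$ and the rest have utility 1.

Now suppose that every matching has size at most $(1-\gamma)q$, and consider any allocation with utility vector $z$. For each element of $Z$, select a triple containing it whose agent receives no desired indivisible good. Let $U$ consist of these $q$ triple agents and the $2q$ element agents.

Repeatedly remove two intersecting selected triples until the remaining ones form a matching. At least $\gamma q/2$ pairs are removed. Each pair covers $k\in\{2,3\}$ elements of $X\cup Y$. Its two triple agents and the $k$ corresponding element agents obtain all their utility from $k$ divisible goods. Hence one of them has utility at most $k/(k+2)\le3/5$. The egalitarian welfare is therefore at most $3/5$, which proves the ratio $(3/5)/(2/3)=9/10$.

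For the Nash welfare, we may assume that all utilities are positive. Each agent is associated with at most three removed pairs, so at least $\gamma q/6$ agents of $U$ have utility at most $3/5$. Define
$$h(t)=\ln\tfrac23+\tfrac32\big(t-\tfrac23\big)-\ln t.$$
This function is nonnegative, and $h(t)\ge\delta:=h(3/5)>0$ for $t\le3/5$.

Put $s=2q-z(U)\ge0$. The $|\mathcal T|-q$ agents outside $U$ have total utility at most $|\mathcal T|-q+s$. Using $\ln t\le t-1$ for these agents, we obtain
$$\sum_{i\in N}\ln z_i\ \le\ s+3q\ln\tfrac23-\tfrac32s-\sum_{i\in U}h(z_i)\ \le\ 3q\ln\tfrac23-\frac{\gamma\delta q}{6}.$$
Since $n\le5q$, the Nash welfare is at most $e^{-\gamma\delta/30}$ times the value $(2/3)^{3q/n}$ attained in the first case. ∎
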